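# Detecting Chaos in a Restraining Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunt and Ott defined chaos as positivity of the expansion entropy on a restraining region. They conjectured that, for $C^\infty$ systems, this quantity is the topological entropy of the largest invariant set in the region. We prove this for isolating neighborhoods in every dimension. For arbitrary compact regions we show that it is false, but becomes true when the region is enlarged by an amount that tends to zero. The corrected formula also holds for noninvertible maps under stationary ergodic forcing. No correction is needed for systems with nondegenerate noise, or for chaotic surface diffeomorphisms in regions with piecewise smooth boundary, even when invariant sets touch the boundary. We also locate the onset of chaos in Hunt and Ott's random circle map.

> *One can test for chaos by scattering initial conditions over a region, discarding the orbits that leave it, and recording how much the others stretch volume. The test is attractive because it needs no knowledge of the invariant sets. Its theoretical support, however, has come from systems in which nothing escapes. This paper identifies what the test measures when orbits escape and the system is driven. The test never reports chaos that is absent. It can overlook chaos at the edge of the region, and an arbitrarily small enlargement of the region removes this defect.*

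## I. Initial Discussion

The expansion entropy $H_0$ of Hunt and Ott [1] is designed for attractors, repellers and forced systems alike. Its identification with topological entropy in [1] rests on Kozlovski's theorem [2], which treats a single $C^\infty$ map with the whole compact manifold as the region. Four questions were left open in [1].

- *Isolated sets.* If the region $S$ is a neighborhood of an invariant set $J$ and contains no invariant set outside $J$, is $H_0$ the topological entropy of $J$?
- *General regions.* Is $H_0$ always the largest topological entropy of an invariant subset of $S$?
- *Forcing.* Does $H_0$ have the same value for almost all realizations of a random system?
- *Onset of chaos.* Does the randomly rotated map $x+K\sin x$ become chaotic exactly at $K=1$?

The first and fourth answers are yes. The second answer is no, already for a polynomial diffeomorphism of $\mathbb R^3$. We give a corrected formula that holds for every compact region, and we find broad classes of systems for which the original conjecture holds. The third answer is yes for the corrected formula, and for $H_0$ itself in the forced classes that we identify. The common value is a fiber topological entropy.

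Section II states the results, and Sec. III treats the counterexample and the circle map. Section IV discusses earlier work. The appendices contain the longer proofs.

## II. Expansion Entropy and Survivor Entropy

### A. Definitions

Let $M$ be a $d$-dimensional Riemannian manifold without boundary, with volume $\mu$, and let $S\subset M$ be compact. The growth rates below do not depend on the metric, so we embed $M$ in some $\mathbb R^p$ and use the induced one.

The forcing is an invertible ergodic transformation $\vartheta$ of a Lebesgue probability space $(\Omega,\mathbb P)$. The $C^\infty$ maps $f_\omega:M\to M$ depend measurably on $\omega$ and need not be invertible. Put $f^n_\omega=f_{\vartheta^{n-1}\omega}\circ\cdots\circ f_\omega$. We assume that on some compact neighborhood of $S$,
$$\mathbb E\ln^+\|f_\omega\|_{C^r}<\infty\quad\text{for every } r .$$
This covers quasi-periodic, stochastic and chaotic forcing. An autonomous system is the case where $\Omega$ is a point, and the assumption is then automatic.

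Let $S_n(\omega)$ be the set of $x$ with $f^k_\omega x\in S$ for $0\le k\le n$. For a linear map $A$ with singular values $\sigma_i$, put $G(A)=\prod_i\max(1,\sigma_i)$.

**Definition of expansion entropy** [1]: Let
$$E_n(\omega,S)=\int_{S_n(\omega)}G(Df^n_\omega)\,d\mu .$$
Write $\underline H(\omega,S)$ and $\overline H(\omega,S)$ for the lower and upper limits of $n^{-1}\ln E_n$, and $H_0$ for their common value when they agree. We omit the immaterial factor $1/\mu(S)$ used in [1], and set $\ln0=-\infty$.

We use $E_n$ through a geometric interpretation. The graph of $f^n_\omega$ has volume element $\prod_i(1+\sigma_i^2)^{1/2}d\mu$. Hence, for a measurable set $Y$,
$$\int_YG(Df^n_\omega)\,d\mu\ \le\ \operatorname{vol}_d\{(y,f^n_\omega y):y\in Y\}\ \le\ 2^{d/2}\int_YG(Df^n_\omega)\,d\mu.\tag{1}$$

By an *ergodic measure on $S$* we mean an ergodic invariant probability $\nu$ of the map $F(\omega,x)=(\vartheta\omega,f_\omega x)$ that is carried by $\Omega\times S$ and has marginal $\mathbb P$. Let $h_\nu$ be its fiber entropy [3,4], which excludes the entropy of the forcing.

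**Definition of survivor entropy**: $h(S)=\sup h_\nu$ over the ergodic measures on $S$, with $\sup\emptyset=-\infty$.

For an autonomous system, $h(S)$ is the topological entropy of the largest invariant set $J(S)\subset S$. In general, let $\Lambda(\omega)=\bigcap_nS_n(\omega)$. When these sets are almost surely nonempty, the variational principle for random compact sets [4,5] states that
$$h(S)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\,\mathbb E\ln s_n(\omega,\epsilon).\tag{2}$$
Here $s_n(\omega,\epsilon)$ is the largest size of an $(n,\epsilon)$-separated subset of $\Lambda(\omega)$.

Finally, put $\rho(x)=\min\{1,\operatorname{dist}(x,\partial S)\}$. Following an idea in [6], call an ergodic measure on $S$ *slow* if
$$\frac1n\min_{0\le k\le n}\ln\rho(f^k_\omega x)\to0\quad\text{almost everywhere.}$$
Integrability of $\ln\rho$ is sufficient. Let $h_*(S)$ be the supremum of $h_\nu$ over slow measures.

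### B. The entropy formula

Let $S^\tau$ be the closed $\tau$-neighborhood of $S$ in $M$.

**Theorem 1.** *For every compact $S$ and almost every $\omega$,*
$$h_*(S)\le\underline H(\omega,S)\le\overline H(\omega,S)\le h(S),\tag{3}$$
*and*
$$\lim_{\tau\downarrow0}\underline H(\omega,S^\tau)=\lim_{\tau\downarrow0}\overline H(\omega,S^\tau)=h(S).\tag{4}$$

*Proof.* Appendix A shows that $\inf_\tau\overline H(\omega,S^\tau)\le h(S)$, and Appendix B shows that $\underline H(\omega,S)\ge h_*(S)$. Since $E_n$ increases with the region, (3) follows. Every ergodic measure on $S$ is slow for $S^\tau$, so $\underline H(\omega,S^\tau)\ge h(S)$. This gives (4). ∎

Thus positive expansion entropy always implies positive survivor entropy. Conversely, positive survivor entropy is detected in every neighborhood of the region. The next theorem gives cases where no enlargement is needed.

**Theorem 2.** *In each of the following cases, $H_0(\omega,S)$ exists and equals $h(S)$ for almost every $\omega$.*

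*(a) Either $\partial S$ is empty, or the system is autonomous and $J(S)\subset\operatorname{int}S$.*

*(b) $S=S(t)$ belongs to a family with $S(t)\subset\operatorname{int}S(t')$ for $t<t'$, and $t$ lies outside a certain countable set.*

*(c) The maps $f_{\vartheta^k\omega}$ are independent, and there are $C,\beta>0$ such that*
$$\mathbb P\{\rho(f_\omega x)\le t\}\le Ct^\beta\quad\text{for all }x\in M,\ 0<t<1.\tag{5}$$

*(d) The system is autonomous, $h(S)>0$, and one of the following holds:*

- *$d=1$ and $\partial S$ is finite;*
- *$d=2$, $f$ is a diffeomorphism, and $\partial S$ lies in finitely many $C^\infty$ arcs.*

Condition (5) holds if the law of $f_\omega x$ has a density bounded uniformly in $x$ and $\partial S$ has upper box dimension less than $d$. In particular, independent additive noise with a bounded density, however weak, gives the formula for every box or ball in any dimension.

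*Proof.* By (3), it suffices to show that $h_*(S)=h(S)$.

In case (a), $\rho$ is bounded below on the support of every invariant measure.

In case (b), $h_*(S(t))\ge h(S(t''))$ whenever $t''<t$. So equality holds wherever the nondecreasing function $t\mapsto h(S(t))$ is left continuous.

In case (c), Lemma 6 shows that every ergodic measure on $S$ is slow. In case (d), Lemma 8 shows this for every ergodic measure with $h_\nu>h(S)/2$. ∎

Part (a) proves the first conjecture of [1]. In the settings of part (d), $\overline H\le0$ whenever $h(S)\le0$, by (3). The test for chaos is therefore exact there, with no hypothesis on the invariant sets. The exceptional null sets can be taken $\vartheta$-invariant, so none of these values depends on the starting time.

### C. Flows

For a complete $C^\infty$ flow $\phi_t$ with vector field $X$, orbits must remain in $S$ at all real times. Put
$$\hat S=\{x:\phi_sx\in S\text{ for }0\le s\le1\}.$$
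For $n\le t\le n+1$, the set surviving to time $t$ lies between the sets $\hat S_n$ and $\hat S_{n-1}$ of the map $\phi_1$. The function $G$ is submultiplicative, so changing the time by a bounded amount changes it by a bounded factor.

The flow on $S$ therefore has the same $\underline H$, $\overline H$ and $h$ as the map $\phi_1$ on $\hat S$. The upper bound in (3), formula (4), and parts (a) and (b) of Theorem 2 carry over. Part (d) has the following analogue.

**Theorem 3.** *Let $d=3$, and let $S=\{b\ge0\}$ be compact, where $b$ is $C^\infty$ and has $0$ as a regular value. Suppose that $db$ and $d(Xb)$ are linearly independent on the tangency set $\Gamma=\{b=Xb=0\}$. If $h(S)>0$, then $H_0$ exists and equals $h(S)$.*

The proof is at the end of Appendix C.

## III. Illustrative Examples

### A. Example: A horseshoe that expansion entropy misses

Take the Hénon map $g(x,y)=(100+0.3y-x^2,\ x)$ and the rectangles $Q_\pm=\{8\le\pm x\le12,\ |y|\le12\}$. Orbits in $[-12,12]^2$ correspond to solutions of
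$$x_k=s_k\sqrt{100+0.3x_{k-1}-x_{k+1}},\qquad s_k=\pm1 .$$
For fixed signs, the right side is a contraction of $[-12,12]^{\mathbb Z}$ in the supremum norm, and its values satisfy $8<|x_k|<12$. So the invariant set in $Q_+\cup Q_-$ is a full two-shift. The invariant set in either rectangle alone is a single interior fixed point.

Now let
$$f(x,y,z)=(g(x,y),\,z/2),\qquad S=(Q_+\times[0,1])\cup(Q_-\times[-1,0]).$$
The plane $z=0$ contains the horseshoe, so $h(S)=\ln2$. An orbit with $z\ne0$ keeps the sign of $z$ and can survive only inside one box. The contracting coordinate does not affect $G$, so
$$E_n(f,S)=E_n(g,Q_+)+E_n(g,Q_-).$$
By Theorem 2(a), both terms have growth rate zero. Hence
$$H_0(f,S)=0<\ln2=h(S).$$
This disproves the second conjecture of [1].

The corners of the boxes play no role. Replace the boxes by smaller smooth convex bodies whose flat faces still contain the horseshoe in their interiors. These contain small boxes based at the fixed points, so $H_0=0$ by monotonicity.

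The same construction with the map $(x,z)\mapsto(100-x^2,z/2)$ gives a noninvertible planar counterexample. Also, $x\mapsto-x/2$ on $[0,1]$ has $h=0$ and $H_0=-\infty$. Thus the restrictions on dimension, invertibility and entropy in Theorem 2(d) are all needed.

### B. Example: The random circle map

Let $g(x)=x+K\sin x$ with $K>0$, and let $f_k=g+\alpha_k$ modulo $2\pi$, where the $\alpha_k$ are independent and uniform. Take $S$ to be the circle, and write $\langle\cdot\rangle$ for the average over it. Let $N(y)$ be the number of preimages of $y$ under $g$, and put
$$\lambda=\ln\langle|g'|\rangle=\ln\langle N\rangle .$$
Hunt and Ott suggested $\lambda$ as an approximation to $H_0$.

For $K\le1$ we have $N=1$. For $K>1$, the decreasing branch of $g$ lifts to an interval of length
$$w=2\left(\sqrt{K^2-1}-\arccos(1/K)\right)$$
in the image. Since $g$ has degree one, $N(y)$ is almost everywhere one plus twice the number of lifts of $y$ in this interval.

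**Theorem 4.** *Almost surely, $\langle\ln N\rangle\le H_0\le\lambda$. In particular, $H_0>0$ exactly when $K>1$. For $K>1$, equality $H_0=\lambda$ holds exactly when $w$ is a multiple of $2\pi$.*

When $w<2\pi$, the bounds read
$$\frac{w}{2\pi}\ln3\le H_0<\ln\Big(1+\frac w\pi\Big).$$
So $H_0$ has exact order $(K-1)^{3/2}$ as $K\downarrow1$.

*Proof.* Let $f^n=f_{n-1}\circ\cdots\circ f_0$ and $V_n=\int|(f^n)'|\,dx$. Then $2\pi\le V_n\le E_n\le2V_n$. Theorem 2(a) and bounded convergence give $H_0=\lim n^{-1}\mathbb E\ln V_n$.

*Lower bound.* Fix $y_n=y$. For $k=n-1,\dots,0$, choose $y_k$ uniformly among the $N(y_{k+1}-\alpha_k)$ points of $f_k^{-1}(y_{k+1})$. Given the $\alpha_k$, the Shannon entropy of this random path is at most $\ln\#f^{-n}(y)$.

The point $y_{k+1}$ is independent of $\alpha_k$, so $y_{k+1}-\alpha_k$ is uniform. The mean entropy of the path is therefore $n\langle\ln N\rangle$. Since $V_n=\int\#f^{-n}(y)\,dy$, Jensen's inequality gives $\mathbb E\ln(V_n/2\pi)\ge n\langle\ln N\rangle$.

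*Upper bound.* Let $q_n$ be the image of the probability $|(f^n)'|\,dx/V_n$ under $g\circ f^{n-1}$, and put $\hat q_n=\int e^{iy}dq_n$. The measure $q_n$ is independent of $\alpha_{n-1}$. The ratio
$$X_n=e^{-\lambda}\frac{V_{n+1}}{V_n}=e^{-\lambda}\int|g'(y+\alpha_{n-1})|\,dq_n(y)$$
has conditional mean $1$ given $q_n$, and is at most $B=(1+K)e^{-\lambda}$.

By Bessel's inequality, its conditional variance is at least $2a^2|\hat q_n|^2$, where $a=e^{-\lambda}\langle|g'|\cos x\rangle$. We have $a>0$ because $|1+Kc|>|1-Kc|$ for $c>0$. Moreover,
$$\mathbb E[X_n\hat q_{n+1}]=e^{-\lambda}\langle e^{ig}|g'|\rangle=e^{-\lambda}\langle e^{iy}N(y)\rangle=:z,$$
so $\mathbb E|\hat q_{n+1}|^2\ge|z|^2/B^2$. For $0<X\le B$, Taylor's theorem gives $\ln X\le X-1-(X-1)^2/(2B^2)$. Taking expectations and summing over $n$ yields
$$H_0\le\lambda-a^2|z|^2/B^4.$$

For $K>1$, the description of $N$ gives $|z|=(2/\pi)e^{-\lambda}|\sin(w/2)|$. This is nonzero unless $w\in2\pi\mathbb Z$. In that remaining case $N$ is constant almost everywhere, and the two bounds coincide. ∎

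## IV. Earlier Entropy Formulas

For one map of a compact manifold with $S=M$, the integral $E_n$ goes back to Sacksteder and Shub [7]. Przytycki [8] and Newhouse [9] bounded entropy above by volume growth. Kozlovski [2] obtained equality for $C^\infty$ maps using Yomdin's theory [10,11]. Zang [12] recently obtained such a formula for $C^r$ surface diffeomorphisms of large entropy. None of these formulas involves escape from a region.

Kifer and Yomdin [13] studied volume growth for random transformations, and [12] lists related random results by Ma and by Ma and Zhang. We claim no priority for the case $S=M$. To our knowledge, formula (4) and the results for regions with a boundary are new.

The closest work on open systems is that of Demers, Wright and Young [6]. They bound escape rates of diffeomorphisms using measures that approach the hole subexponentially, and they sum volume estimates over disjoint dynamical balls. Appendix B follows that outline for the weighted volume $E_n$. In their general bound, slow approach is a restriction on the measures. Lemmas 6 and 8 below show that it holds automatically under noise, and in low dimension for measures of large entropy.

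Several other ideas are borrowed. Measuring the volume of graphs is an idea of Gromov (see [11]). The boundary value problem in Appendix B is a finite-time form of the Lyapunov–Perron method. The principle that measures of large entropy cannot shadow a set of small entropy for long comes from the work of Hofbauer and Buzzi (see [14]).

Li, Lloyd and Romaña [15] showed that a nontrivial random rotation interval forces positive fiber entropy for degree-one circle maps. This offers another route to positivity in Theorem 4. The quantitative bounds and the equality criterion there are obtained by a different argument.

## V. Conclusion

For $C^\infty$ systems with stationary ergodic forcing, expansion entropy measures the fiber topological entropy of the surviving orbits, up to an effect caused by the boundary of the region. Formula (4) removes that effect in all cases. The effect is absent for isolating neighborhoods, for all but countably many regions in a nested family, and under nondegenerate noise. It is also absent for chaotic surface diffeomorphisms and three-dimensional flows under the stated boundary conditions. It can occur for three-dimensional diffeomorphisms.

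We have not determined whether the limit defining $H_0$ exists for every exceptional region. Nonstationary forcing and forcing in continuous time are also not treated here.

## Appendix A: The Upper Bound

Using a tubular neighborhood and a fixed cutoff, extend $f_\omega$ to a compactly supported map $\tilde f_\omega:\mathbb R^p\to\mathbb R^p$ that agrees with it on a compact neighborhood $W$ of $S$ in $M$. All $C^r$ norms of $\tilde f_\omega$ have integrable $\ln^+$. Put
$$L(\omega)=2+\|\tilde f_\omega\|_{C^2},\qquad R=\mathbb E\ln L .$$
By the ergodic theorem, $\max_{k\le n}L(\vartheta^k\omega)=e^{o(n)}$ almost surely.

We use the following standard form of Yomdin's lemma [10,11]. Call a $C^r$ map *$K$-bounded* if its derivatives of orders $1,\dots,r$ have norm at most $K$.

> There is $C=C(r,\ell,p)$ with the following property. Let $\sigma:[0,1]^\ell\to\mathbb R^p$ be $1$-bounded, let $g:\mathbb R^p\to\mathbb R^p$ be $K$-bounded with $K\ge1$, and let $B$ be a unit ball. Then $(g\circ\sigma)^{-1}B$ is covered by the images of at most $CK^{\ell/r}$ maps $\psi:[0,1]^\ell\to[0,1]^\ell$ such that $\psi$ and $g\circ\sigma\circ\psi$ are $1$-bounded.

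**Lemma 1.** *Let $\delta>0$, and let $\epsilon>0$ be sufficiently small. For almost every $\omega$, every smooth $\sigma:[0,1]^\ell\to M$ with $\ell\le d$, and all large $n$, the following holds. For any balls $B_1,\dots,B_n$ of radius $\epsilon$, the set*
$$\{t:\tilde f^k_\omega\sigma(t)\in B_k,\ 1\le k\le n\}$$
*is covered by the images of at most $e^{\delta n}$ maps $\Psi:[0,1]^\ell\to[0,1]^\ell$ for which $\tilde f_\omega^k\circ\sigma\circ\Psi$ is $e^{\delta n}$-Lipschitz for $0\le k\le n$.*

*Proof.* Choose $r$ with $dR/r<\delta/4$, and then $m$ with $(\ln C)/m<\delta/4$. The rescaled map $g_\omega(z)=\epsilon^{-1}\tilde f^m_\omega(\epsilon z)$ is $K(\omega)$-bounded, where
$$\ln K(\omega)=u_\epsilon(\omega)+\sum_{i<m}\ln L(\vartheta^i\omega),\qquad u_\epsilon(\omega)=\ln^+\big(\epsilon\|\tilde f^m_\omega\|_{C^r}\big).$$
By dominated convergence, $d\,\mathbb Eu_\epsilon<\delta/4$ for small $\epsilon$.

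Subdivide the cube into $N_0$ pieces on which $\epsilon^{-1}\sigma$, after affine reparametrization, is $1$-bounded. Apply Yomdin's lemma successively to $g_{\vartheta^{jm}\omega}$ and the ball $\epsilon^{-1}B_{(j+1)m}$, for $j<q=\lfloor n/m\rfloor$. This produces at most
$$N_0\,C^q\prod_{j<q}K(\vartheta^{jm}\omega)^{d/r}$$
composite maps $\Psi$. Bound the sum of $u_\epsilon$ over multiples of $m$ by its sum over all times. The ergodic theorem then makes this count less than $e^{\delta n}$ for large $n$.

All the reparametrizations are $1$-Lipschitz. So $\tilde f^k_\omega\sigma\Psi$ is $\epsilon$-Lipschitz when $m$ divides $k$. Other times cost a factor of at most $\max_{i\le n}L(\vartheta^i\omega)^m=e^{o(n)}$. ∎

**Lemma 2.** *Let $\epsilon>0$ and $a>h(S)$. There is $\tau>0$ such that, almost surely and for all large $n$, there are at most $e^{an}$ sequences $(B_1,\dots,B_n)$ of open $\epsilon$-balls with the following property. Every $x\in(S^\tau)_n(\omega)$ satisfies $f^k_\omega x\in B_k$, $1\le k\le n$, for one of these sequences.*

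*Proof.* For large $\ell$, the compact sets $A_\ell(\omega)=(S^{1/\ell})_\ell(\omega)$ decrease to $\Lambda(\omega)$.

Suppose first that $\Lambda$ is empty with positive probability. Then so is some $A_\ell$. By ergodicity, $(S^{1/\ell})_n(\omega)$ is almost surely empty for large $n$, and the lemma holds.

Otherwise, fix a finite cover $\mathcal U$ of $W$ by open $\epsilon$-balls. Each word in $\mathcal U^m$ defines the open set of points whose first $m$ images under $\tilde f$ follow that word. Let $\mathcal N_m(\omega,A)$ be the least number of these sets needed to cover $A$.

A maximal separated set is spanning, so $\mathcal N_m(\omega,\Lambda(\omega))\le s_{m+1}(\omega,\epsilon')$ for $\epsilon'$ smaller than a Lebesgue number of $\mathcal U$. By (2), some $m$ satisfies $\mathbb E\ln\mathcal N_m(\omega,\Lambda(\omega))<am$.

By compactness, $\mathcal N_m(\omega,A_\ell(\omega))$ decreases to $\mathcal N_m(\omega,\Lambda(\omega))$. By bounded convergence, we can fix $\ell\ge m$ with
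$$\mathbb E\ln\mathcal N_m(\omega,A_\ell(\omega))<am .$$
Take $\tau=1/\ell$ and $b_n(\omega)=\ln\mathcal N_n(\omega,(S^\tau)_n(\omega))$. Concatenating words shows that $b_n$ is subadditive and that
$$b_{qm+\ell}(\omega)\le\ell\ln|\mathcal U|+\sum_{j<q}\ln\mathcal N_m\big(\vartheta^{jm}\omega,A_\ell(\vartheta^{jm}\omega)\big).$$
Kingman's theorem gives $\lim b_n/n=\lim\mathbb Eb_n/n<a$ almost surely. ∎

Now fix $\delta>0$ and $a>h(S)$. Take $\epsilon$ from Lemma 1 and $\tau$ from Lemma 2, and cover $S^\tau$ by finitely many smooth cubes $\sigma$.

The graph of $f^n_\omega$ over $(S^\tau)_n(\omega)$ is then covered by $O(e^{(a+\delta)n})$ images of $[0,1]^d$ under maps $(\sigma\Psi,\tilde f^n_\omega\sigma\Psi)$. These maps are $2e^{\delta n}$-Lipschitz. By (1),
$$\overline H(\omega,S^\tau)\le a+(d+1)\delta .$$
Letting $a\downarrow h(S)$ and $\delta\downarrow0$ along sequences gives $\inf_\tau\overline H(\omega,S^\tau)\le h(S)$.

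## Appendix B: The Lower Bound

Fix an ergodic measure $\nu$ on $S$. Write $x_k=f^k_\omega x$ and $A_k=Df_{\vartheta^k\omega}(x_k)$.

**Lemma 3.** *Let $a_n\ge0$ be a subadditive sequence of $\nu$-integrable functions with $a_0=0$ and $a_n/n\to0$ almost everywhere. Then, almost everywhere,*
$$\max_{0\le j\le k\le n}a_{k-j}\circ F^j=o(n).$$

*Proof.* Fix $m$. Cut $[j,k]$ at the times in one residue class modulo $m$, and average over the $m$ classes. This gives
$$a_{k-j}\circ F^j\le\frac1m\sum_{i\le n}a_m\circ F^i+2m\max_{i\le n}a_1\circ F^i .$$
Divided by $n$, the right side tends to $m^{-1}\int a_m\,d\nu$. By Kingman's theorem, this tends to zero as $m\to\infty$. ∎

We use the one-sided Oseledets theorem [16]. It requires only integrability of $\ln^+\|A_0\|$ and allows singular matrices. It states that every vector has a forward exponent, and that the growth rates of the singular values are these exponents.

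Let $V_k\subset T_{x_k}M$ be the subspace of vectors with exponent at most $0$. It is measurable and of constant dimension, and $A_kv\in V_{k+1}$ exactly when $v\in V_k$. In the orthogonal splitting $V_k\oplus V_k^\perp$ we therefore have
$$A_k=\begin{pmatrix}P_k&C_k\\0&Q_k\end{pmatrix},$$
with $Q_k$ invertible. Write $P_{k,j}=P_{k-1}\cdots P_j$, and similarly $Q_{k,j}$. Either block may be absent.

**Lemma 4.** *Almost everywhere, $\|A_k\|$, $\|P_{k,j}\|$ and $\|Q_{k,j}^{-1}\|$ are at most $e^{o(n)}$, uniformly for $0\le j\le k\le n$.*

*Proof.* The bound for $A_k$ follows from integrability. The bound for $P_{k,j}$ is Lemma 3 applied to $\ln^+\|P_{n,0}\|$.

Suppose that a nonzero $u\in V_0^\perp$ has $Q$-exponent at most $0$. The two components of $A_{n-1}\cdots A_0u$ are
$$\sum_{j<n}P_{n,j+1}C_jQ_{j,0}u\qquad\text{and}\qquad Q_{n,0}u .$$
Both are at most $e^{o(n)}$. Then $u\in V_0$, a contradiction. So all exponents of $Q$ are positive, and $\ln^+\|Q_{n,0}^{-1}\|=0$ eventually.

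The Birkhoff averages of $\ln|\det Q_0|$ converge to the finite sum of these exponents. This function has integrable positive part, so it is integrable. By Cramer's rule, $\ln^+\|Q_0^{-1}\|$ is integrable too. Lemma 3 now applies to $\ln^+\|Q_{n,0}^{-1}\|$. ∎

**Lemma 5.** *There is $c>0$ such that, for almost every $(\omega,x)$, every $\eta>0$ and all large $n$, the set*
$$Y_n(x)=\{y:\operatorname{dist}_M(f^k_\omega y,x_k)\le e^{-6\eta n}\text{ for }0\le k\le n\}$$
*satisfies*
$$\int_{Y_n(x)}G(Df^n_\omega)\,d\mu\ge c\,e^{-10d\eta n}.$$

*Proof.* Take $n$ so large that the norms in Lemma 4 are at most $e^{\eta n}$. In normal coordinates along the orbit, the $k$th map is $v\mapsto A_kv+\mathcal R_k(v)$. Since $\max_{k\le n}L(\vartheta^k\omega)=e^{o(n)}$, for large $n$ it is defined on $|v|\le e^{-\eta n}$, and $|\mathcal R_k(v)|\le e^{\eta n}|v|^2$ there.

Write $v_k=(s_k,u_k)\in V_k\oplus V_k^\perp$. Consider the linear problem
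$$v_{k+1}=A_kv_k+r_k,\qquad s_0=s,\qquad u_n=u,$$
with $r_k=(r_k^s,r_k^u)$. Its solution is
$$u_k=Q_{n,k}^{-1}u-\sum_{j=k}^{n-1}Q_{j+1,k}^{-1}r_j^u,\qquad s_k=P_{k,0}s+\sum_{j<k}P_{k,j+1}(C_ju_j+r_j^s).$$
For large $n$, this gives
$$\max_k|v_k|\le e^{4\eta n}\max\big(|s|,|u|,\max_j|r_j|\big).$$

Fix $s$ and $u$ with $|s|,|u|\le e^{-10\eta n}$. Given a sequence with all $|v_k|\le e^{-6\eta n}$, set $r_k=\mathcal R_k(v_k)$, so that $|r_k|\le e^{-11\eta n}$, and solve the linear problem. This defines a continuous self-map of a compact convex set. By Brouwer's theorem it has a fixed point. The fixed point is a true orbit segment starting in $Y_n(x)$, with $s_0=s$ and $u_n=u$.

Consequently, the map $(y,f^n_\omega y)\mapsto(s_0,u_n)$ sends the graph over $Y_n(x)$ onto a set containing a product of two balls of radius $e^{-10\eta n}$. The dimensions of these balls add up to $d$. The map is Lipschitz with a constant depending only on $W$. The lemma follows from (1). ∎

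Let $\xi$ be the partition of $S$ by a cubical grid in $\mathbb R^p$. By Fubini's theorem, almost every translate of the grid makes the logarithm of the distance to the grid faces $\nu$-integrable. For such a grid, almost every orbit satisfies
$$\min_{k\le n}\operatorname{dist}(x_k,\text{faces})\ge e^{-o(n)}.\tag{6}$$
Fine grids make $h_\nu(\xi)$ arbitrarily close to $h_\nu$.

Let $\xi_n(x)$ be the set of points with the same $\xi$-itinerary as $x$ at times $0,\dots,n$. Let $\nu_\omega$ denote the conditional measures of $\nu$. The fiber Shannon–McMillan–Breiman theorem [3,4] states that
$$-\frac1n\ln\nu_\omega(\xi_n(x))\to h_\nu(\xi)\quad\text{almost everywhere.}\tag{7}$$

Now suppose that $\nu$ is slow, and fix $\eta>0$. For almost every $\omega$, there are $n_0$ and a set $\mathcal K$ with $\nu_\omega(\mathcal K)>1/2$ on which the following hold for all $n\ge n_0$:

- the conclusion of Lemma 5;
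- $\nu_\omega(\xi_n(x))\le e^{-n(h_\nu(\xi)-\eta)}$;
- $x_0,\dots,x_n$ are at distance at least $e^{-\eta n}$ from $\partial S$ and from the grid faces.

The set $\mathcal K$ contains at least $\frac12e^{n(h_\nu(\xi)-\eta)}$ points with distinct itineraries. By the third property, their sets $Y_n(x)$ are disjoint and lie in $S_n(\omega)$. Therefore
$$\underline H(\omega,S)\ge h_\nu(\xi)-(10d+1)\eta .$$
Taking countably many $\eta$, $\xi$ and $\nu$ gives $\underline H(\omega,S)\ge h_*(S)$ almost surely.

## Appendix C: Slow Approach to the Boundary

### 1. Noise

The difficulty here is that a surviving initial condition may depend on the entire future of the noise. We therefore need an estimate that is uniform over initial conditions.

**Lemma 6.** *Under the hypotheses of Theorem 2(c), there is a constant $\kappa$ such that $\int|\ln\rho|\,d\nu\le\kappa$ for every ergodic measure $\nu$ on $S$.*

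*Proof.* Put $\varphi=-\ln\rho$. By (5), $\mathbb Ee^{\beta\varphi(f_\omega x)/2}\le1+C$ for every $x$. By independence, each fixed $y$ satisfies
$$\mathbb E\exp\Big(\frac\beta2\sum_{k=1}^n\varphi(f^k_\omega y)\Big)\le(1+C)^n .$$
Choose a nonrandom $e^{-(R+2)n}$-dense subset $D_n\subset S$ with $O(e^{d(R+2)n})$ points. Put
$$\kappa=\frac2\beta\big(\ln(1+C)+d(R+2)+1\big).$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely, for large $n$, every $y\in D_n$ satisfies $\sum_{k=1}^n\varphi(f^k_\omega y)\le\kappa n$.

Also $\prod_{k<n}L(\vartheta^k\omega)\le e^{(R+1)n}$ for large $n$. So the orbit of any $x\in S_n(\omega)$ stays within $e^{-n}$ of the orbit of some $y\in D_n$ up to time $n$.

The truncation $\varphi_T=\min(\varphi,T)$ is $e^T$-Lipschitz. Hence
$$\frac1n\sum_{k=1}^n\varphi_T(f^k_\omega x)\le\kappa+e^{T-n}\quad\text{for all }x\in S_n(\omega).$$
The ergodic theorem gives $\int\varphi_T\,d\nu\le\kappa$. Now let $T\to\infty$. ∎

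### 2. Curves

From now on the system is autonomous, and $h=h(S)>0$. The key observation is that orbit segments of length $2m$ centered near a curve number at most about $e^{hm}$, rather than $e^{2hm}$.

**Lemma 7.** *Let $f$ be a diffeomorphism, in any dimension, and let $\gamma:[0,1]\to M$ be $C^\infty$. There is $\kappa>0$ such that the sets*
$$Z_m=\{x:\operatorname{dist}(x,\gamma)\le e^{-\kappa m},\ f^kx\in S\text{ for }|k|\le m\}$$
*have the following property. For each $0<\delta<1$ and all large $m$, $Z_m$ is a union of at most $e^{(h+5\delta)m}$ sets of diameter at most $3e^{-\delta m}$ in the metric $\max_{|k|\le m}|f^kx-f^ky|$.*

*Proof.* Let $e^{\kappa-1}\ge1$ be a Lipschitz constant for the extensions of both $f$ and $f^{-1}$. Each $x\in Z_m$ has a parameter $t(x)$ with
$$|f^kx-f^k\gamma(t(x))|\le e^{-m}\quad\text{for }|k|\le m .$$

Take $\epsilon$ from Lemma 1, valid for both $f$ and $f^{-1}$. By Lemma 2, the forward orbits of points of $Z_m$ follow at most $e^{(h+\delta)m}$ sequences of balls of radius $\epsilon/2$. The orbits of the points $\gamma(t(x))$ follow the concentric balls of radius $\epsilon$.

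Apply Lemma 1 with $\ell=1$, and cut the domain of each $\Psi$ into $\lceil e^{2\delta m}\rceil$ equal parts. The parameters $t(x)$ are then covered by at most $2e^{(h+4\delta)m}$ intervals $I$ with
$$\operatorname{diam}\tilde f^k\gamma(I)\le e^{-\delta m}\quad\text{for }0\le k\le m .$$
The map $f^{-1}$ has the same survivor entropy, so a second family of intervals does the same for negative times.

The endpoints of the two families cut $[0,1]$ into $O(e^{(h+4\delta)m})$ points and open intervals. This is where dimension one matters: the two counts add instead of multiplying. Any piece containing some $t(x)$ lies in one interval from each family. Grouping the points $x$ by these pieces gives the lemma. ∎

**Lemma 8.** *In the setting of Lemma 7, let $\nu$ be an ergodic measure on $S$ with $h_\nu>h/2$. Then, almost everywhere,*
$$\min_{k\le n}\operatorname{dist}(f^kx,\gamma)\ge e^{-o(n)}.$$
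*The same conclusion holds for any $C^\infty$ map and any $\nu$ with $h_\nu>0$, if $\gamma$ is replaced by a finite set.*

*Proof.* Choose a grid partition satisfying (6) and $h':=h_\nu(\xi)>h/2$. Fix $0<c<1$ and put $m=\lfloor cn\rfloor$. Choose $0<\delta<1$ and $\eta>0$ with
$$7\delta<2h'-h,\qquad2\eta<\delta c .$$

Let $\mathcal K$ be the set of $x$ such that, for all $j\ge j_0$,
$$e^{-j(h'+\eta)}\le\nu(\xi_j(x))\le e^{-j(h'-\eta)},\qquad\min_{k\le j}\operatorname{dist}(f^kx,\text{faces})\ge e^{-\eta j}.$$
By (6) and (7), $\nu(\mathcal K)\to1$ as $j_0\to\infty$.

We count the itineraries of points in $\mathcal K\cap f^{-n}Z_m$, for large $n$. For times $0,\dots,n-m$ there are at most $e^{(n-m)(h'+\eta)}$ possibilities. For times $n-m,\dots,n+m$, each set in Lemma 7 allows only one itinerary, because $3e^{-\delta m}<e^{-\eta(n+m)}$. Each complete itinerary has measure at most $e^{-(n+m)(h'-\eta)}$. Thus
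$$\nu(\mathcal K\cap f^{-n}Z_m)\le\exp\big[-(2h'-h-5\delta)m+2\eta n\big].\tag{8}$$
This is summable in $n$.

By the Borel–Cantelli lemma, almost every $x$ satisfies $\operatorname{dist}(f^nx,\gamma)>e^{-\kappa cn}$ for all large $n$. Recurrence then forces $\nu(\gamma)=0$, so the finitely many earlier distances are positive. Since $c$ is arbitrary, the first claim follows.

For a finite set, choose $\xi$ with $h'>0$ and use only the window $n,\dots,n+m$. A point within $e^{-\kappa m}$ of the set follows one of finitely many orbits to within $e^{-m}$ for $m$ steps. The bound (8) becomes $O(\exp[-h'm+\eta(2n+m)])$, which is summable for small $\eta$. ∎

### 3. Proof of Theorem 3

The set $\Gamma$ is a finite union of smooth closed curves, possibly empty. Let $y$ have its entire orbit in $S$. The function $t\mapsto b(\phi_ty)$ is nonnegative and has uniformly bounded second derivative. Hence
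$$|Xb(y)|^2\le Cb(y)\le C'\rho(y).$$
Independence of the differentials and compactness of $S$ give
$$\min\{1,\operatorname{dist}(y,\Gamma)\}\le C\big(|b(y)|+|Xb(y)|\big).$$
Together these yield
$$\rho(y)\ge c\,\min\{1,\operatorname{dist}(y,\Gamma)\}^2.\tag{9}$$

Apply Lemma 7 to the map $\phi_1$, the region $\hat S$, and each curve of $\Gamma$. Replace $Z_m$ by $\bigcup_{0\le s\le1}\phi_{-s}Z_m$. Cutting the range of $s$ into $\lceil e^{\delta m}\rceil$ intervals covers this set by $O(e^{(h+6\delta)m})$ sets of diameter $O(e^{-\delta m})$ in the same metric.

The proof of Lemma 8 then applies, with $6\delta$ in place of $5\delta$ in (8). For every ergodic measure of $\phi_1$ on $\hat S$ with entropy above $h/2$, it gives
$$\min_{0\le t\le n+1}\operatorname{dist}(\phi_tx,\Gamma)\ge e^{-o(n)}\quad\text{almost everywhere.}$$

By (9), the same bound holds for the distance to $\partial S$. For $x\in\hat S$, the distance from $x$ to $\partial\hat S$ is at least a constant times $\min_{0\le s\le1}\rho(\phi_sx)$. These measures are therefore slow for $\hat S$. So $h_*(\hat S)=h$, and (3) completes the proof. ∎
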